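\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thr}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lead}{lead}

\begin{document}

\title[Optimal Sturm bounds in genus 2 and level $N$]{Optimal Sturm bounds for Siegel modular forms of genus 2 and level $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Choie and Kikuta proved a Sturm bound for Siegel modular forms of genus 2. It is sharp at level one, and in weight $k$ on $\Gamma_0(N)$ it is at least $kN^3/10$. We determine, for every $N$ and every prime $p\nmid N$, the optimal linear bound for the number of Fourier--Jacobi coefficients needed to decide vanishing modulo $p$. It is $kN/8$ if $N$ is even, $kN/9$ if $N$ is an odd multiple of $3$, and $kN/10$ otherwise. For $p\mid N$ we lose at most the factor $(1+p^{-1})(1+p^{-2})$. For prime power level we also give a determining set of Fourier coefficients whose size is asymptotic to the dimension of the space.
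\end{abstract}

\maketitle

\section{\bf Introduction and Statement of Main Results}

A congruence between modular forms can be proved by comparing finitely many Fourier coefficients. For an elliptic modular form of weight $k$ on a congruence subgroup of index $i$, Sturm \cite{St} showed that the coefficients up to $ki/12$ are enough.

Let $\Gamma_2=Sp_2(\Z)$ be the Siegel modular group of genus 2 and $\Gamma$ a congruence subgroup. We write $M_k(\Gamma,\chi)$ for the space of modular forms of weight $k\geq1$ with a character $\chi$ of finite order, and omit $\chi$ when it is trivial. Such a form has an expansion
$$F(\tau,z,\tau')=\sum_{n,\,m,\,4nm-r^2\geq0}A(n,r,m)q^n\xi^rq'^m,$$
where $q=e^{2\pi i\tau}$, $\xi=e^{2\pi iz}$, $q'=e^{2\pi i\tau'}$, and the exponents are rational with bounded denominators. Choi, Choie and Kikuta \cite{CCK} proved, for even $k$ and $p\geq5$, that a $p$-integral form $F\in M_k(\Gamma)$ vanishes modulo $p$ as soon as $A(n,r,m)$ does for
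\begin{equation}\label{old}
n,m\leq\frac{k}{10}[\Gamma_2:\Gamma].
\end{equation}
Kikuta and Takemori \cite{KT} extended this to all primes and all weights. For $\Gamma=\Gamma_2$ the constant $1/10$ is optimal.

In this paper we find the optimal constant for every group $\Gamma_0(N)$, the subgroup of $\Gamma_2$ whose lower left block is divisible by $N$. With $\ell$ always denoting a prime, put $\psi(N)=N\prod_{\ell\mid N}(1+\ell^{-1})$, so that
$$[\Gamma_2:\Gamma_0(N)]=N^2\psi(N)\prod_{\ell\mid N}(1+\ell^{-2}).$$
Define
$$a(N)=\begin{cases}N/8&\text{if }2\mid N,\\ N/9&\text{if }2\nmid N,\ 3\mid N,\\ N/10&\text{if }(N,6)=1,\end{cases}
\qquad b(N)=\max\left\{\frac N{10},\frac{\psi(N)}{12}\right\}.$$
Throughout, $p$ is any prime, $\pp$ is a prime ideal over $p$ in a number field $K$, and $\OO$ is the ring of $\pp$-integral elements of $K$.

\begin{thr}\label{main1}
Let $\Gamma$ be a congruence subgroup of index $i$ in $\Gamma_0(N)$, and let $F\in M_k(\Gamma,\chi)$ have coefficients in $\OO$.
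\begin{enumerate}
\item Let $p\nmid N$. If $A(n,r,m)\equiv0\pmod\pp$ whenever
$$m\leq ik\,a(N)\quad\text{and}\quad n\leq ik\,b(N),$$
then $F\equiv0\pmod\pp$.
\item Let $N=QN'$, where $Q>1$ is a power of $p$ and $p\nmid N'$. Then the same holds with $a(N)$ and $b(N)$ replaced by $Q^*a(N')$ and $Q^*b(N')$, where $Q^*=Q(1+p^{-1})(1+p^{-2})$.
\end{enumerate}
\end{thr}

The case $N=1$ is \eqref{old}. The constant $a(N)$ is attained at every level.

\begin{thr}\label{sharp}
Let $N\geq1$, and let $k$ be a positive multiple of $4$, $6$ or $10$, according as $a(N)$ is $N/8$, $N/9$ or $N/10$. There is a form $F\in M_k(\Gamma_0(N))$ with integer coefficients, nonzero modulo every prime, such that $A(n,r,m)=0$ whenever $\min\{n,m\}<k\,a(N)$.
\end{thr}

\begin{rem}
In (1)--(3) we take $\Gamma=\Gamma_0(N)$.
\begin{enumerate}
\item For $p\nmid N$ the constant $a(N)$ cannot be lowered, even if $n$ is left unrestricted. We have $b(N)=a(N)$ when $N$ is a prime power and when $\psi(N)\leq6N/5$, and then neither constant can be lowered. For example, if $N$ is a power of a prime $\ell\geq5$, the optimal form of \eqref{old} is $n,m\leq kN/10$.
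\item For the remaining $N$ we show only that $b(N)$ is optimal up to the factor $9/2$ (Remark \ref{nrange}). For $p\mid N$ the bound on $m$ is optimal up to the factor $(1+p^{-1})(1+p^{-2})$. We do not determine the exact constants in these two situations.
\item A norm argument at the cusp $0$ (Lemma \ref{norm}) already divides \eqref{old} by $N^2$. Most of our work goes into removing the Euler factors that remain.
\item Poor and Yuen gave a bound modulo $p$ in terms of the dyadic trace \cite{PY3}. In characteristic zero they proved vanishing theorems that combine the orders at several cusps, and applied them to prime level \cite{PY1,PY2}. The rings of complex modular forms for $N\leq4$ are described in \cite{AI}. Bounds modulo $p$ in arbitrary genus are due to Richter and Westerholt-Raum \cite{RW}; see \cite{BD} for a version with level. In odd weight and level one, \cite{KT} gives the slightly smaller bound $(k-5)/10$.
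\end{enumerate}
\end{rem}

A set of coefficients that detects vanishing has at least $\dim M_k(\Gamma_0(N))$ elements. For prime power level we reach this size asymptotically. Write $x_+=\max\{x,0\}$.

\begin{thr}\label{main2}
Let $N>1$ be a power of a prime $\ell\neq p$. Put $c_\ell=\frac{\ell+1}{\ell-5}$ for $\ell\geq7$ and $c_\ell=0$ for $\ell\leq5$, and let
$$R(m,n)=\frac N{2\ell}\left[(\ell-1)\left(\frac{12(n+m/\ell)}{\psi(N)}-k\right)_{\!+}+c_\ell\left(\frac{12n}{\psi(N)}-k\right)_{\!+}\right].$$
Let $\Sigma_k$ be the set of $(n,r,m)\in\Z^3$ with
$$R(m,n)\leq r\leq m\leq n\leq k\,b(N).$$
If $F\in M_k(\Gamma_0(N))$ has coefficients in $\OO$ and $A(n,r,m)\equiv0\pmod\pp$ on $\Sigma_k$, then $F\equiv0\pmod\pp$. Moreover $\#\Sigma_k\sim\dim M_k(\Gamma_0(N))$ as $k\to\infty$ through even integers.
\end{thr}

We start from Aoki's idea \cite{Ao} of combining the symmetry in $\tau$ and $\tau'$ with the Taylor expansion \cite{EZ} of the first nonzero Fourier--Jacobi coefficient. Applying it modulo $\pp$, at all cusps and all $N$-torsion points, gives a system of linear inequalities on the symplectic module $(\Z/N)^4$. A maximum principle for this system bounds $m$, and a discrete Poincar\'e inequality bounds $n$.

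\section{\bf Proofs of main theorems}

We enlarge $K$ when necessary; in particular it contains the roots of unity that occur. Congruences between series are modulo $\pp$.

Let $F\not\equiv0$. Among the triples with $A(n,r,m)\not\equiv0$, take the least $m$, then the least $n$, then the greatest $r$, and put $\lead(F)=(m,n,r)$ (compare \cite[\S3]{KT}). Then
\begin{equation}\label{add}
\lead(FG)=\lead(F)+\lead(G).
\end{equation}
We recall the following standard facts.

\begin{lem}[\cite{Sh}, {\cite[\S1.6]{Ka}}, {\cite[Chapter V, \S1]{FC}}]\label{qexp}
Let $F$ be a modular form of genus 1 or 2 on the principal congruence subgroup of level $L$, with coefficients in $\OO$, and suppose $e^{2\pi i/L}\in K$. For every $\gamma$ in the full modular group, the coefficients of $F|\gamma$ lie in $K$ and have bounded denominators. If $p\nmid L$, they lie in $\OO$, and $F|\gamma\equiv0$ if and only if $F\equiv0$.
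\end{lem}

For $\phi\in\OO[\xi^{\pm1/N}][[q^{1/N}]]$ with $\phi\not\equiv0$, let $\ord_q(\phi)$ be the least exponent of $q$ in the reduction of $\phi$. Let $\nu(\phi)$ be the largest integer $\nu$ such that $(\xi^{1/N}-1)^\nu$ divides this reduction.

\begin{lem}\label{jacobi}
Let $p\nmid N$. Let $\phi$ be a Jacobi form of weight $k$ and index $m\in\frac1N\Z_{\geq0}$ on $\Gamma^{(1)}(N)\ltimes(N\Z)^2$, where $\Gamma^{(1)}(N)\subset SL_2(\Z)$ is the principal congruence subgroup. Suppose that $\phi|g\in\OO[\xi^{\pm1/N}][[q^{1/N}]]$ for all $g\in SL_2(\Z)$ and that $\phi\not\equiv0$. Then $\phi|g\not\equiv0$ and $\nu(\phi|g)=\nu(\phi)$ for all $g$, and
$$\frac{12}{\#SL_2(\Z/N)}\sum_{g\in SL_2(\Z/N)}\ord_q(\phi|g)\leq k+\nu(\phi).$$
\end{lem}

\begin{proof}
The function $\Psi(\tau,z)=\phi(\tau,Nz)\phi(\tau,-Nz)$ is even in $z$. It is a Jacobi form of weight $2k$ and index $M=2N^2m$ on $\Gamma^{(1)}(N)\ltimes\Z^2$, and $\Psi|g$ is obtained from $\phi|g$ in the same way. We use the weak Jacobi form of weight $-2$ and index $1$ from \cite{EZ} and the Weierstrass function:
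\begin{align*}
\phi_{-2,1}&=(\xi-2+\xi^{-1})\prod_{n\geq1}\frac{(1-q^n\xi)^2(1-q^n\xi^{-1})^2}{(1-q^n)^4},\\
\frac{\wp(\tau,z)}{(2\pi i)^2}&=\frac1{12}+\frac\xi{(1-\xi)^2}+\sum_{n\geq1}\sum_{d\mid n}d(\xi^d-2+\xi^{-d})q^n.
\end{align*}
Choose $L\in\{2,3\}$ different from $p$ and put $x=(2\pi i)^{-2}(\wp(\tau,z)-\wp(\tau,1/L))$. The quotient $\Psi/\phi_{-2,1}^M$ is an even elliptic function whose poles lie on the lattice and have order at most $2M$. Hence
$$\Psi=\sum_{j=0}^Mf_j(\tau)\,\phi_{-2,1}^M\,x^{M-j},$$
where $f_j$ is holomorphic and transforms with weight $2k+2j$ under $\Gamma^{(1)}(LN)$.

In $x|g$ the point $1/L$ is replaced by another point of order $L$, and the two terms $1/12$ cancel. Therefore $(\xi-1)^2(x|g)$ is a unit of $\OO[[q^{1/LN},\xi-1]]$. So is $(\xi-1)^{-2}\phi_{-2,1}$. Thus
$$\Psi|g=\sum_{j=0}^M(f_j|g)\,(\xi-1)^{2j}\,u_{j,g}$$
with units $u_{j,g}$. Comparing the coefficients of $(\xi-1)^{2j}$ in turn gives $f_j|g\in\OO[[q^{1/LN}]]$, so the $f_j$ are modular forms.

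Let $j$ be least with $f_j\not\equiv0$. By Lemma \ref{qexp} it is also least with $f_j|g\not\equiv0$. So the reduction of $\Psi|g$ has order exactly $2j$ at $\xi=1$. This shows that $\phi|g\not\equiv0$ and $\nu(\phi|g)=j$. The coefficient of $(\xi-1)^{2j}$ in that reduction is $f_j|g$ times a unit, whence
$$\ord_q(f_j|g)\geq\ord_q(\Psi|g)=2\ord_q(\phi|g).$$
Now apply Sturm's theorem to the level one form $\prod_{g\in SL_2(\Z/LN)}f_j|g$.
\end{proof}

Let $\Gamma^0(N)\subset\Gamma_2$ be the subgroup whose upper right block is divisible by $N$. If $F$ is a form on $\Gamma_0(N)$, then $F(Z/N)$ is a form on $\Gamma^0(N)$. Until the end of the proof of Proposition \ref{nbound}, we assume that $N$ is squarefree and prime to $p$. We fix $G\in M_k(\Gamma^0(N))$ with coefficients in $\OO$ and $G\not\equiv0$, and write
$$\lead(G)=(\alpha,\beta,r_0).$$

Let $V=(\Z/N)^4$, with the standard basis $e_1,\dots,e_4$ and hyperbolic pairs $(e_1,e_3)$, $(e_2,e_4)$. The form $G|\gamma$ depends only on the image of $\gamma$ in $Sp(V)$. By Lemma \ref{qexp} it is $\pp$-integral and nonzero modulo $\pp$. Put
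$$v=\gamma e_2,\qquad w=\gamma e_1,\qquad\Pi=\gamma\langle e_1,e_3\rangle.$$
Let $m,n$ be the first two entries of $\lead(G|\gamma)$, and let $\phi_\gamma$ be the coefficient of $q'^m$ in $G|\gamma$.

Translations of $Z$ multiply each Fourier coefficient by a root of unity. The group $SL_2$ of the plane $\langle e_1,e_3\rangle$ acts on each Fourier--Jacobi coefficient as in Lemma \ref{jacobi}. These two groups generate the stabilizer of $e_2$, so $m=m(v)$ depends only on $v$. The stabilizer of $e_1$ and $e_2$ consists of translations, so $n$ depends only on $(v,w)$. The stabilizer of $e_2$ and $\langle e_1,e_3\rangle$ is generated by $SL_2$ and the translations of $\tau'$, so $\nu(\phi_\gamma)$ depends only on $(v,\Pi)$. For fixed $v$ we denote these two numbers by $n(w)$ and $\nu(\Pi)$. All three functions are nonnegative.

Fix a primitive vector $v$. The pairs $(w,\Pi)$ that occur, which we call \emph{flags}, consist of a complement $\Pi$ of $\langle v\rangle$ in $v^\perp$ and a primitive vector $w\in\Pi$. (For $N=1$ there is one flag.) We write $\E$ for the average over all flags, and $\E[\,\cdot\mid\cdot\,]$ for conditional averages. By the Chinese remainder theorem, the reductions of a flag modulo the primes $\ell\mid N$ are independent. The distribution of $w$ is uniform and invariant under $w\mapsto w+v$. Put
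$$\Delta f(w)=2f(w)-f(w+v)-f(w-v).$$

\begin{lem}\label{three}
For every primitive $v$ and every flag $(w,\Pi)$,
\begin{align}
12\,\E[n\mid\Pi]&\leq k+\nu(\Pi),\label{A}\\
\E[\nu\mid w]&\leq2m(v)+\Delta n(w),\label{B}\\
n(w)&\geq m(w).\label{C}
\end{align}
\end{lem}

\begin{proof}
Inequality \eqref{A} is Lemma \ref{jacobi}, and \eqref{C} follows by interchanging $\tau$ and $\tau'$.

Let $P$ be the reduction of the coefficient of $q^{n(w)}$ in $\phi_\gamma$. It is a nonzero Laurent polynomial in $\xi^{1/N}$. If $r_-$ and $r_+$ are its extreme exponents of $\xi$, it has $N(r_+-r_-)$ nonzero roots. The $N$ planes through $w$ are obtained by composing $\gamma$ with the translations $z\mapsto z+j$, $j\bmod N$. The value of $\nu$ on the $j$-th plane is at most the order of $P$ at $\xi^{1/N}=e^{2\pi ij/N}$. These points are distinct modulo $\pp$, so
\begin{equation}\label{width}
\E[\nu\mid w]\leq r_+-r_-.
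\end{equation}
The change of basis $(w,v)\mapsto(w\pm v,v)$ sends the exponent $(n,r,m)$ to $(n\pm r+m,r\pm2m,m)$. Hence
$$n(w+v)\leq n(w)+r_-+m(v),\qquad n(w-v)\leq n(w)-r_++m(v).$$
Adding these and using \eqref{width} gives \eqref{B}.
\end{proof}

The image of $\Gamma^0(N)$ in $Sp(V)$ is the stabilizer of $\Lambda=\langle e_3,e_4\rangle$. Call a primitive vector $v$ \emph{bad at $\ell$} if $v\in\Lambda$ modulo $\ell$, and let $S(v)$ be the set of such primes $\ell\mid N$. Call $v$ \emph{good} if $S(v)$ is empty, and \emph{bad} otherwise. The stabilizer of $\Lambda$ is transitive on good vectors, so
\begin{equation}\label{good}
m(v)=\alpha\quad\text{for all good }v.
\end{equation}
Modulo $\ell$ there are $\ell^3-\ell$ choices for $w$. Of these, $\ell^2-\ell$ lie in $\Lambda$ if $v$ does, and $\ell-1$ otherwise. Thus
\begin{equation}\label{prob}
\Pr(w\text{ is bad at }\ell)=\begin{cases}1/(\ell+1)&\text{if }\ell\in S(v),\\ 1/(\ell(\ell+1))&\text{if }\ell\notin S(v).\end{cases}
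\end{equation}
When $v=e_2$, let $c=c(w)$ be the coefficient of $e_1$ in $w$. If $c$ is a unit, then $\langle w,v\rangle$ is complementary to $\Lambda$, and $(w,v)$ is $\Gamma^0(N)$-equivalent to $(e_1,e_2)$. Hence
\begin{equation}\label{unit}
n(w)=\beta\quad\text{if $v=e_2$ and $c$ is a unit.}
\end{equation}
In every plane $\Pi$ the proportion of such $w$ is $\kappa=N/\psi(N)$.

The next lemma eliminates the vectors that are bad at the least prime factor of $N$, when this prime is small. If $(N,30)>1$, let $t$ be the least prime factor of $N$ and put $\mu=t+1$. If $(N,30)=1$, put $t=1$ and $\mu=6$, and agree that no vector is bad at $t$. In all cases
\begin{equation}\label{mu}
12-\frac{12}\mu=\frac N{a(N)},
\end{equation}
and every prime factor of $N/t$ is at least $\mu$.

\begin{lem}\label{small}
Suppose that $v$ is not bad at $t$. There is a probability distribution on the vectors $w$, with average $\E_v^*$, such that
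\begin{equation}\label{star}
12\,\E_v^*[n]\leq k+\frac{12}\mu\,m(v).
\end{equation}
Under this distribution $w$ is never bad at $t$. Its reductions modulo the primes $\ell\mid N$ are independent, and uniform for $\ell\neq t$. If $v=e_2$, then $c$ is a unit with probability $\kappa$.
\end{lem}

\begin{proof}
For $t=1$ take the uniform distribution, and average \eqref{A} and \eqref{B}.

Let $t>1$. Modulo $t$, the intersection $v^\perp\cap\Lambda$ is a line. Let $\cS$ be the event that $\Pi$ contains this line, and $\cB\subset\cS$ the event that $w$ lies on it. For every $\Pi$ in $\cS$ we have $\Pr(\cB\mid\Pi)=1/\mu$. Therefore $\E[\nu\mid\cS]=\E[\nu\mid\cB]$. Since $\nu\geq0$ and $\mu\leq6$, Lemma \ref{three} gives
$$12\,\E[n\mid\cS]\leq k+\frac6\mu\E[\nu\mid\cB]\leq k+\frac{12}\mu m(v)+\frac6\mu\E[\Delta n\mid\cB].$$
Now choose a flag uniformly in $\cS$. If it lies in $\cB$, replace $w$ by $w+v$ or $w-v$, each with probability $1/2$. For the resulting distribution,
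$$\E_v^*[n]=\E[n\mid\cS]-\frac1{2\mu}\E[\Delta n\mid\cB],$$
which proves \eqref{star}. The resulting vector is not bad at $t$. The shifts preserve the uniform distribution modulo $N/t$. If $v=e_2$ they also preserve $c$, and a flag in $\cS$ has $t\mid c$ exactly when it lies in $\cB$. The remaining assertions follow.
\end{proof}

\begin{lem}\label{sum}
Put $D_\ell(\lambda)=\ell(\ell+1)-\lambda(\ell-1)$. For $\lambda\in\{3,4,6,7\}$ we have $D_\ell(\lambda)>0$ for all primes $\ell\geq\lambda$, and $\sum_{\ell\geq\lambda}\lambda/D_\ell(\lambda)\leq1$.
\end{lem}

\begin{proof}
Positivity is clear. We compare the sums with telescoping series. For $\lambda=3$, $4$, $7$ they are at most
\begin{gather*}
\frac12+\sum_{j\geq5\text{ odd}}\frac3{j(j-2)}=1,\qquad\sum_{j\geq5\text{ odd}}\frac4{(j-1)(j-3)}=1,\\
\frac12+\sum_{j\geq11,\ (j,6)=1}\frac7{j(j-6)}=\frac9{10},
\end{gather*}
respectively. The sum for $\lambda=6$ is termwise smaller than that for $\lambda=7$.
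\end{proof}

\begin{prop}\label{mbound}
We have $N\alpha\leq k\,a(N)$.
\end{prop}

\begin{proof}
We consider only primitive vectors that are not bad at $t$. Put $D_\ell=D_\ell(\mu)$ and
$$h(v)=\sum_{\ell\in S(v)}\frac{\ell(\ell+1)}{D_\ell}.$$
If $v$ is bad, then \eqref{prob} and Lemma \ref{sum} give
\begin{equation}\label{super}
\mu\,\E_v^*[h]=\sum_{\ell\mid N/t}\frac\mu{D_\ell}+\sum_{\ell\in S(v)}\frac{\mu(\ell-1)}{D_\ell}\leq1+h(v)-\#S(v)\leq h(v).
\end{equation}
Suppose that $N\alpha>k\,a(N)$, and put $y(v)=\alpha-m(v)$. By \eqref{C}, \eqref{mu} and \eqref{star},
$$y(v)<\mu\,\E_v^*[y]\quad\text{for every }v.$$
On good vectors $y=h=0$, by \eqref{good}, and on bad vectors $h>0$. So there is a least $C\geq0$ with $y\leq Ch$. If $C>0$, choose a bad $v$ with $y(v)=Ch(v)$. If $C=0$, choose $v=e_2$. In both cases
$$Ch(v)=y(v)<C\mu\,\E_v^*[h]\leq Ch(v),$$
where for $C>0$ we used \eqref{super}. This is a contradiction.
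\end{proof}

To bound $\beta$ we need one more inequality. Its proof combines the ground state argument for Hardy's inequality with Schur's test.

\begin{lem}\label{poincare}
Suppose that $(N,30)=1$ and $\sum_{\ell\mid N}1/\ell\leq1/3$, and let $v=e_2$. Let $f(w)$ be a real function that vanishes for good $w$, and put $\bar f(\Pi)=\E[f\mid\Pi]$. Then
$$12\,\E[\bar f^{\,2}]\leq\E[f\Delta f].$$
\end{lem}

\begin{proof}
For bad $w$, let $j_\pm$ be the least positive integers for which $w\pm j_\pm v$ is good. They exist because a vector whose $e_2$-coefficient is a unit is good. Put $I(w)=j_+j_-$, and put $I(w)=0$ for good $w$. Then $\Delta I=2$ on bad vectors. In what follows, fractions with numerator $f(w)^2$ are read as $0$ for good $w$. For $w'=w+v$ we have
$$2f(w)f(w')\leq\frac{f(w)^2}{I(w)}I(w')+\frac{f(w')^2}{I(w')}I(w).$$
Averaging gives
\begin{equation}\label{hardy}
\E[f\Delta f]\geq\E[(f^2/I)\Delta I]=2\,\E[f^2/I].
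\end{equation}

Let $S(\Pi)$ be the set of $\ell\mid N$ such that $e_3\in\Pi$ modulo $\ell$. Note that $S(w)\subset S(\Pi)$ for every flag. We claim that for $\ell_0\in S(\Pi)$,
\begin{equation}\label{runs}
\E[I\mid\Pi,\ w\text{ bad at }\ell_0]\leq7/6.
\end{equation}
Say that $\ell$ \emph{covers} an integer $j$ if $w+jv$ is bad at $\ell$. Then $I(w)$ is the number of intervals of integers that contain $0$ and are entirely covered. Each prime covers at most one residue class modulo $\ell$. A prime in $S(\Pi)$ can cover only its multiples. Under the conditioning in \eqref{runs}, the primes outside $S(\Pi)$ behave independently, and each covers a given integer with probability at most $1/(\ell^2-1)$. Moreover
$$\sum_{\ell\mid N}\frac1{\ell^2-1}\leq\frac7{48}\sum_{\ell\mid N}\frac1\ell<\frac1{20}.$$

There are $d+1$ intervals consisting of $0$ and $d$ other integers. Fix one. If $d\leq6$, its $d$ nonzero elements must be covered by distinct primes outside $S(\Pi)$. This has probability at most $20^{-d}$. For any $d$, a prime in $S(\Pi)$ covers at most $d/\ell$ of the nonzero elements, and any other prime at most $d/\ell+1$. So at least $u=\lceil2d/3\rceil$ primes outside $S(\Pi)$ must cover one of them. For $d\geq7$ we bound the probability of this by
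$$\frac{(d/20)^u}{u!}\leq\left(\frac{ed}{20u}\right)^u\leq4^{-u}\leq\left(\frac25\right)^d.$$
The left side of \eqref{runs} is therefore at most
$$\sum_{d\geq0}(d+1)20^{-d}+\sum_{d\geq7}(d+1)(2/5)^d<1.109+0.024<\frac76.$$

Now put $D_\ell=D_\ell(7)$, $h(\Pi)=\sum_{\ell\in S(\Pi)}\ell/D_\ell$ and $H(w)=\E[h\mid w]$. Given $w$, the probability that $\ell\in S(\Pi)$ is $1$ if $\ell\in S(w)$, and at most $1/\ell$ otherwise. For bad $w$, Lemma \ref{sum} gives
$$0<H(w)\leq\frac17+\sum_{\ell\in S(w)}\frac{\ell-1}{D_\ell}\leq\sum_{\ell\in S(w)}\frac{\ell(\ell+1)}{7D_\ell}.$$
Given $\Pi$ and $\ell\in S(\Pi)$, the vector $w$ is bad at $\ell$ with probability $1/(\ell+1)$. So \eqref{runs} yields $\E[IH\mid\Pi]\leq h(\Pi)/6$. By the Cauchy--Schwarz inequality,
$$\bar f(\Pi)^2\leq\frac{h(\Pi)}6\,\E\left[\frac{f^2}{IH}\,\Big|\,\Pi\right].$$
Averaging over $\Pi$ and using the definition of $H$, we get $6\,\E[\bar f^{\,2}]\leq\E[f^2/I]$. Together with \eqref{hardy}, this proves the lemma.
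\end{proof}

\begin{prop}\label{nbound}
We have $N\beta\leq k\,b(N)$.
\end{prop}

\begin{proof}
Take $v=e_2$, and let $\rho$ be the probability that $w$ is good under the distribution of Lemma \ref{small}. By \eqref{C}, \eqref{good}, \eqref{unit} and \eqref{star},
$$12\kappa\beta+12(\rho-\kappa)\alpha\leq k+\frac{12}\mu\alpha.$$
If $\rho-\kappa\geq1/\mu$, this gives $N\beta\leq k\psi(N)/12$, as required. We distinguish three cases.

\emph{Case 1: $t>1$.} Let $\theta$ be the probability that some prime factor of $N/t$ divides $c$, so that $\kappa=\frac t{t+1}(1-\theta)$. If $w$ is bad, there is such a prime. Given that $\ell$ is the least one, $w$ is bad at $\ell$ with probability $1/\ell\leq1/3$. It is bad at a larger prime with probability at most $\sum_{j\geq5\text{ odd}}1/(j^2-1)=1/8$. Hence $1-\rho\leq\frac23\theta\leq\frac t{t+1}\theta$, and so $\rho-\kappa\geq1/(t+1)=1/\mu$.

\emph{Case 2: $t=1$ and $\sum_{\ell\mid N}1/\ell>1/3$.} Here
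$$\kappa\leq\exp\Big(-\sum_{\ell\mid N}\frac1{\ell+1}\Big)\leq e^{-7/24}<\frac34,\qquad\rho\geq1-\sum_{j\geq7\text{ odd}}\frac1{j^2-1}=\frac{11}{12}.$$
So $\rho-\kappa\geq1/6=1/\mu$.

\emph{Case 3: $t=1$ and $\sum_{\ell\mid N}1/\ell\leq1/3$.} We prove that
\begin{equation}\label{edge}
12\kappa(\beta-\alpha)\leq k-10\alpha.
\end{equation}
This bounds $\beta$ by an affine function of $\alpha$. Since $0\leq\alpha\leq k/10$ by Proposition \ref{mbound}, it implies $\beta\leq\max\{k/(12\kappa),k/10\}$, which is the assertion.

Put $\delta=n-\alpha$, $\varepsilon=\nu-2\alpha$ and $f=(-\delta)_+$. By \eqref{C} and \eqref{good}, $f$ vanishes on good vectors. From \eqref{A}, \eqref{B} and \eqref{unit} we obtain
$$12\kappa(\beta-\alpha)-12\bar f(\Pi)\leq k-10\alpha+\varepsilon(\Pi),\qquad\E[\varepsilon\mid w]\leq\Delta\delta(w).$$
Suppose that \eqref{edge} fails. Then $\varepsilon>-12\bar f$ everywhere. Since $\E[\varepsilon]\leq\E[\Delta\delta]=0$, the function $f$ is not zero. At a vector $w$ with $f(w)>0$ we have $\delta(w)=-f(w)$ and $\delta(w\pm v)\geq-f(w\pm v)$. Hence
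$$\Delta f(w)\leq-\Delta\delta(w)\leq-\E[\varepsilon\mid w]<12\,\E[\bar f\mid w].$$
Multiplying by $f(w)$ and averaging gives $\E[f\Delta f]<12\,\E[f\bar f]=12\,\E[\bar f^{\,2}]$. This contradicts Lemma \ref{poincare}.
\end{proof}

We now drop the assumptions on $N$. To pass to other groups we use Sturm's norm argument \cite{St}, as in \cite{CCK}, but keep track of the cosets that contain a translation.

\begin{lem}\label{norm}
Let $\Gamma'\subset\Gamma$ be congruence subgroups with $[\Gamma:\Gamma']=d$, and suppose that $d_0$ of the cosets in $\Gamma'\backslash\Gamma$ are represented by translations. Let $G\in M_k(\Gamma')$ have coefficients in $\OO$, with $G\not\equiv0$. Then there is a $\pp$-integral form $G'\in M_{dk}(\Gamma)$ with $G'\not\equiv0$ such that the first two entries of $\lead(G')-d_0\lead(G)$ are nonnegative. If $d_0=d$, then $\lead(G')=d\lead(G)$.
\end{lem}

\begin{proof}
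For each coset representative $\gamma$, use Lemma \ref{qexp} to scale $G|\gamma$ so that it is $\pp$-integral and nonzero modulo $\pp$. Let $G'$ be the product. A translation needs no scaling and does not change $\lead(G)$. Now apply \eqref{add}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
Suppose that $F\not\equiv0$, and let $\lead(F)=(m,n,r)$. It suffices to show that $m$ and $n$ satisfy the stated bounds. By \eqref{add} we may replace $F$ by a power, and so assume that $\chi$ is trivial. By Lemma \ref{norm} with $d_0=1$ we may assume that $\Gamma=\Gamma_0(N)$ and $i=1$. Then $G(Z)=F(Z/N)$ lies in $M_k(\Gamma^0(N))$, and $\lead(G)=\lead(F)/N$.

(1) Let $N_1$ be the product of the primes dividing $N$. The index of $\Gamma^0(N)$ in $\Gamma^0(N_1)$ is $(N/N_1)^3$. All cosets are represented by the translations $Z\mapsto Z+N_1X$, with $X$ symmetric modulo $N/N_1$. Lemma \ref{norm} therefore gives a form $G'$ of some weight $k'$ on $\Gamma^0(N_1)$ with
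\begin{equation}\label{radical}
\frac{\lead(G')}{k'}=\frac{\lead(F)}{kN}.
\end{equation}
Apply Propositions \ref{mbound} and \ref{nbound} to $G'$. Since $a(N)/N=a(N_1)/N_1$ and $b(N)/N=b(N_1)/N_1$, we get $m\leq k\,a(N)$ and $n\leq k\,b(N)$.

(2) Apply Lemma \ref{norm} to $\Gamma^0(N)\subset\Gamma^0(N')$, with $d=Q^2Q^*$ and $d_0=Q^3$. The inequalities just proved, at level $N'$, give
$$Q^3\frac mN\leq Q^2Q^*k\frac{a(N')}{N'},\qquad Q^3\frac nN\leq Q^2Q^*k\frac{b(N')}{N'}.$$
That is, $m\leq kQ^*a(N')$ and $n\leq kQ^*b(N')$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
Let $F\not\equiv0$ and $\lead(F)=(m,n,r)$. We show that $(n,r,m)\in\Sigma_k$. We have just seen that $n\leq k\,b(N)$. Up to sign, $A(n,r,m)$ equals $A(m,r,n)$ and $A(n-r+m,r-2m,m)$. The minimality of $m$ and $n$ therefore gives $r\leq m\leq n$.

It remains to show that $r\geq R(m,n)$. This inequality depends only on $\lead(F)/(kN)$, so by \eqref{radical} we may assume that $N=\ell$. Take $G(Z)=F(Z/\ell)$ and $v=e_2$, so that $(m,n,r)=\ell(\alpha,\beta,r_0)$. Let $\cS$ be the event $e_3\in\Pi$, which has probability $1/\ell$, and let $\cB$ be the event that $w$ is bad.

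If $\Pi$ is not in $\cS$, then all its primitive vectors are good, and \eqref{A} gives
$$\nu(\Pi)\geq\left(\frac{12(\ell\beta+\alpha)}{\ell+1}-k\right)_{\!+}.$$
Put $\nu_0=\E[\nu\mid\cS]=\E[\nu\mid\cB]$. If $w$ is bad, then $w\pm v$ are good. So \eqref{B} gives $\nu_0\leq2\,\E[n\mid\cB]$, while \eqref{A} gives
$$12\ell\beta+12\,\E[n\mid\cB]\leq(\ell+1)(k+\nu_0).$$
Hence $(\ell-5)\nu_0\geq12\ell\beta-(\ell+1)k$. As $\nu_0\geq0$, we have for every $\ell$
$$\nu_0\geq c_\ell\left(\frac{12\ell\beta}{\ell+1}-k\right)_{\!+}.$$
If $c(w)$ is a unit, then $r_\pm=\pm r_0$ in \eqref{width}, by the symmetry $z\mapsto-z$ of $G$. Every plane contains equally many such $w$, so averaging \eqref{width} over them gives $2r_0\geq\E[\nu]$. Thus $r\geq\frac\ell2\E[\nu]\geq R(m,n)$.

Finally we count $\Sigma_k$. Let $\Omega\subset\mathbb{R}^3$ be the polytope defined by the same inequalities with $k=1$ and $N=\ell$. Then $\Sigma_k$ is the set of lattice points of $(kN/\ell)\Omega$. Put $B=(\ell+1)/12$ and $b=b(\ell)$, and let $T$ be the triangle in the $(m,n)$-plane with vertices $(0,0)$, $(0,B)$, $(b,b)$. The function $R$ is convex and $R\leq m$ at the vertices, so $R\leq m$ on $T$. For $\ell\leq5$, $T$ is the whole region $0\leq m\leq n\leq b$. For $\ell\geq7$ we have $R=m$ on the upper edge of $T$ and $R>m$ above it. Hence $\operatorname{vol}\Omega=\int_T(m-R)$.

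On $T$, the first term of $R$ is supported on the triangle with vertices $(0,B)$, $(\ell/12,\ell/12)$, $(b,b)$. Its value at $(b,b)$ is $6(\ell-1)(b-\ell/12)/\ell$. For $\ell\geq7$ the second term is supported on the triangle with vertices $(0,B)$, $(B,B)$, $(b,b)$, and its value at $(b,b)$ is $1/10$. Each term is affine on its triangle and vanishes at the other two vertices. Therefore
$$\operatorname{vol}\Omega=\frac{Bb^2}6-\frac{B(\ell-1)}\ell\Big(b-\frac\ell{12}\Big)^2-\frac{B(b-B)}{60}=\frac{(\ell+1)(\ell^2+1)}{8640},$$
as one sees by substituting $b=\ell/10$ for $\ell\geq5$ and $b=B$ for $\ell=2,3$. So
$$\#\Sigma_k\sim[\Gamma_2:\Gamma_0(N)]\,\frac{k^3}{8640}.$$
For even $k$ the right side is asymptotic to $\dim M_k(\Gamma_0(N))$, by Igusa's structure theorem \cite{Ig1} and Hirzebruch--Mumford proportionality \cite{Mu}.
\end{proof}

\section{\bf Examples}

\subsection{Examples attaining the bound}
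For a positive definite even lattice $L$, put
$$\theta_L=\sum_{x,y\in L}q^{(x,x)/2}\xi^{(x,y)}q'^{(y,y)/2}.$$
If $L$ has rank $2k$ and level dividing $N$, then $\theta_L$ is a modular form of weight $k$ on $\Gamma_0(N)$, with the quadratic character attached to $(-1)^k\det L$ (see \cite{AZ}). Write $L(d)$ for $L$ with its bilinear form multiplied by $d$, and set
\begin{align*}
X_2&=\theta_{E_8}-5\theta_{D_4\oplus D_4}+4\theta_{E_8(2)}\in M_4(\Gamma_0(2)),\\
X_3&=\theta_{E_6}-4\theta_{A_2\oplus A_2\oplus A_2}+3\theta_{E_6^*(3)}\in M_3\big(\Gamma_0(3),(\tfrac{-3}\cdot)\big).
\end{align*}
These spaces are well known (see \cite{AI}), but we check directly what we need.

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
The lattices in $X_2$ have $240$, $48$ and $0$ roots, and those in $X_3$ have $72$, $18$ and $0$. So the coefficient of $q'^0$ in $X_\ell$ is an elliptic modular form that is $O(q^2)$. It has weight $4$ and level $2$, or weight $3$ and level $3$, and the valence formula shows that it is zero. By symmetry, every term of $X_\ell$ has $n,m\geq1$.

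Counting pairs of roots with inner product $1$, we find that the coefficients of $q\xi q'$ in $X_2$ and $X_3$ are
$$240\cdot56-5\cdot48\cdot8=11520,\qquad72\cdot20-4\cdot18\cdot2=1296.$$
Thus $X_\ell\neq0$. Let $Y_\ell$ be $X_\ell$ divided by the greatest common divisor of its coefficients. Let $\chi_{10}$ be Igusa's cusp form of weight $10$, which has integer coefficients and $A(1,1,1)=1$ \cite{Ig2}. In the three cases of the theorem take, respectively,
$$F(Z)=Y_2(NZ/2)^{k/4},\qquad Y_3(NZ/3)^{k/3},\qquad\chi_{10}(NZ)^{k/10}.$$
These forms lie in $M_k(\Gamma_0(N))$ and are nonzero modulo every prime. In all their terms, $n$ and $m$ are at least $kN/8$, $kN/9$ and $kN/10$, respectively.
\end{proof}

\begin{rem}\label{nrange}
Let $b'>0$. For forms in $M_k(\Gamma_0(N))$, the vanishing of all $A(n,r,m)$ with $m\leq k\,a(N)$ and $n\leq kb'$ follows from the vanishing of those that also satisfy $0\leq r\leq m$. These are $\frac12a(N)^2b'k^3+O(k^2)$ linear conditions. From the definitions,
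$$\frac12a(N)^2b(N)\leq\frac92\cdot\frac{[\Gamma_2:\Gamma_0(N)]}{8640}.$$
If $b'<\frac29b(N)$ and $k$ is large and even, there are fewer conditions than $\dim M_k(\Gamma_0(N))$. This space has a basis with integer coefficients \cite{Sh}, so the conditions have a solution with coprime integer coefficients. Hence $b(N)$ cannot be replaced by $b'$ in Theorem \ref{main1}.
\end{rem}

\subsection{Examples of weight 2 and level 11 and 19}
The Yoshida lifts studied in \cite{CCK} have weight $2$ and levels $11$ and $19$. The table gives the bound for $n$ and $m$ in these two spaces.
$$\begin{array}{c|c|c|c|c}
N&[\Gamma_2:\Gamma_0(N)]&\eqref{old}&\text{Theorem \ref{main1}, }p\neq N&\text{Theorem \ref{main1}, }p=N\\ \hline
11&1464&292&2&2\\
19&7240&1448&3&4
\end{array}$$
Theorem \ref{main2} shortens the computation further. For $p\neq11$, a $p$-integral form in $M_2(\Gamma_0(11))$ vanishes modulo $p$ if its coefficients do at the following eight triples $(n,r,m)$:
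\begin{gather*}
(0,0,0),\quad(1,0,0),\quad(2,0,0),\quad(1,0,1),\\
(1,1,1),\quad(2,1,1),\quad(2,1,2),\quad(2,2,2).
\end{gather*}

\end{document}
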